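\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb{P}}}
\def\E{{\mathbb{E}}}
\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\G{{\mathbb{G}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

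\begin{document}

\title[Kinetic-type equations: the critical domain of attraction]{Kinetic-type equations in the boundary case:\\ the full domain of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Branching random walk, derivative martingale, domain of attraction, Kac model, kinetic equation, smoothing transform}
\subjclass[2020]{60F05, 60J80, 82C40}

\begin{abstract}
Consider the kinetic-type equation $\partial_t\phi+\phi=\widehat Q\phi$, where $\widehat Q$ is a smoothing transform whose spectral function is minimal at $\gamma\in(0,2]$. Bogus, Buraczewski and Marynych found self-similar asymptotics for initial laws in the domain of normal attraction of a $\gamma$-stable law. We determine all initial laws whose rescaled solutions approach the family of critical self-similar profiles. Apart from $\delta_0$, these are exactly the laws that have finite moments of all orders below $\gamma$ and are centered if $\gamma>1$. No regularity of the tails and no non-lattice assumption is needed. The normalization is explicit whenever $\gamma\neq1$, and also for symmetric or regularly varying data. The proof rests on a law of large numbers for the particles of a branching random walk at sublinear distances from its minimum.
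\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $N\ge2$ and a random vector $(A_1,\dots,A_N)$ with positive components. This paper concerns characteristic functions $\phi(t,\cdot)$ which evolve according to the kinetic-type equation
\begin{equation}\label{eq:kinetic}
\frac{\partial}{\partial t}\phi(t,\xi)+\phi(t,\xi)=\E\prod_{j=1}^N\phi(t,A_j\xi),\qquad \phi(0,\xi)=\phi_0(\xi)=\E e^{i\xi X_0},
\end{equation}
where $X_0$ is a real random variable. Equation \eqref{eq:kinetic} goes back to Kac \cite{Kac}. It also covers dissipative Maxwell models and models of wealth redistribution, see \cite{BL,BCG}. The basic problem is to find scales $b_t$ for which $\phi(t,\xi/b_t)$ has a nontrivial limit as $t\to\infty$.

The answer depends on the functions
$$
\Phi(s)=\E\sum_{j=1}^NA_j^s-1,\qquad \mu(s)=\frac{\Phi(s)}{s}.
$$
Let $s_\infty=\sup\{s\ge0:\Phi(s)<\infty\}$. Throughout the paper our only hypothesis on the weights is the one made in \cite{BBM}:
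\begin{itemize}
\item[(A)] the minimum of $\mu$ over $(0,s_\infty)$ is attained at a point $\gamma\in(0,s_\infty)$, and $\gamma\le2$.
\end{itemize}

Three classes of initial data have been studied. If $X_0$ is in the domain of normal attraction of a strictly $\alpha$-stable law with $\alpha<\gamma$, one can take $b_t=e^{\mu(\alpha)t}$, see \cite{BL,BCG}. For $\alpha=\gamma$, the boundary case, Bogus, Buraczewski and Marynych \cite[Theorem 1.4]{BBM} obtained $b_t=t^{-1/(2\gamma)}e^{\mu(\gamma)t}$. Buraczewski, Kolesko and Meiners \cite{BKM} obtained $b_t=t^{-3/(2\gamma)}e^{\mu(\gamma)t}$ for non-lattice weights when $\E|X_0|^\alpha<\infty$ for some $\alpha\in(\gamma,2]$, with $\E X_0=0$ if $\alpha>1$. In the last two cases the limits belong to one and the same family. Our aim is to find the whole domain of attraction of this family.

To describe the family, let $\G$ be the smallest closed subgroup of $\R$ which a.s.\ contains all $\gamma\log A_j$. Either $\G=\R$ (the non-lattice case) or $\G=d\Z$ with $d>0$. Let $\cK$ be the set of characteristic exponents $\kappa$ of infinitely divisible laws, with characteristic function $e^{-\kappa}$, such that
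$$
\kappa(e^{z/\gamma}\xi)=e^z\kappa(\xi),\qquad z\in\G,\ \xi\in\R.
$$
These laws are strictly $\gamma$-stable if $\G=\R$ or $\gamma=2$, and strictly semistable otherwise. Let $D>0$ be the limit of the derivative martingale, see \eqref{eq:D}, and put
$$
w_\kappa(\xi)=\E e^{-D\kappa(\xi)},\qquad\kappa\in\cK.
$$
We call $w_\kappa$ a \emph{critical profile} if $\kappa\not\equiv0$. The solution started from $w_\kappa$ is self-similar: it equals $w_\kappa(e^{\mu(\gamma)t}\xi)$ whenever $\Phi(\gamma)t\in\G$, and for all $t$ if $e^{-\kappa}$ is stable.

\begin{thm}\label{thm:main}
Assume {\rm(A)} and $\P\{X_0\ne0\}>0$. The following conditions are equivalent.
\begin{itemize}
\item[(M)] $\E|X_0|^\alpha<\infty$ for all $\alpha\in(0,\gamma)$, and $\E X_0=0$ if $\gamma>1$.
\item[(S)] There are numbers $b_t>0$ such that every sequence of times tending to infinity has a subsequence along which $\phi(t,\xi/b_t)$ converges pointwise to a critical profile.
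\end{itemize}
Suppose that they hold. If $\gamma=2$, or if $\G=\R$ and $X_0$ is symmetric or nonnegative, then $b_t$ can be chosen so that $\phi(t,\xi/b_t)$ converges to a single critical profile as $t\to\infty$.
\end{thm}

In contrast with sums of i.i.d.\ variables, regular variation plays no role here. Subsequences cannot be avoided in general, because the skewness of the solution may oscillate, see Remark \ref{rem:osc}.

Our second result identifies $b_t$. Put
$$
\psi(\theta)=\Phi((1-\theta)\gamma)-(1-\theta)\Phi(\gamma),\qquad I(y)=\max_{0\le\theta\le1}(\theta y-\psi(\theta)),\qquad\sigma^2=\gamma^2\Phi''(\gamma),
$$
so that $I(y)\sim y^2/(2\sigma^2)$ as $y\downarrow0$. For $t\ge1$ let
$$
\ell_t=\tfrac32\log t,\qquad q_t(x)=\frac{\sqrt{2/\pi}}{\sigma^3t^{3/2}}\,(x-\ell_t)_+\,e^{-tI(x/t)}.
$$
The initial condition enters through
$$
h(x)=e^x\bigl(1-\phi_0(e^{-x/\gamma})\bigr),\qquad J=\int_0^\infty x|h(x)|\,\dd x.
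$$
If (M) holds and $\gamma\notin\{1,2\}$, then $J<\infty$ is equivalent to $\E|X_0|^\gamma\log_+|X_0|<\infty$; this follows from \eqref{eq:mixture} below.

\begin{thm}\label{thm:norm}
Assume {\rm(A)}, {\rm(M)} and $\P\{X_0\neq0\}>0$.
\begin{itemize}
\item[(i)] If $J<\infty$, then {\rm(S)} holds with $b_t=t^{-3/(2\gamma)}e^{\mu(\gamma)t}$. If also $\G=\R$, then $\phi(t,\xi/b_t)$ converges as $t\to\infty$.
\item[(ii)] If $J=\infty$, then for large $t$ the equation
\begin{equation}\label{eq:m}
e^m=\int_\R|h(x+m)|\,q_t(x)\,\dd x
\end{equation}
has a largest root $m_t$, and $m_t+\ell_t\to\infty$. Put
$$
b_t=e^{\mu(\gamma)t+m_t/\gamma},\qquad c_t=e^{-m_t}\int_\R h(x+m_t)q_t(x)\,\dd x.
$$
Then {\rm(S)} holds with this $b_t$ provided $\liminf_t|c_t|>0$, which is always so if $\gamma\ne1$ or $X_0$ is symmetric. If $\G=\R$, then in any case
$$
\phi(t,\xi/b_t)-\E\exp(-c_t\xi^\gamma D)\to0,\qquad\xi\ge0.
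$$
\item[(iii)] Suppose that $J=\infty$ and $1-\phi_0(\xi)\sim c\,\xi^\gamma L(1/\xi)$ as $\xi\downarrow0$, where $|c|=1$ and $L>0$ is slowly varying. Then, for any $\G$ and with $b_t$ as in {\rm(ii)}, $\phi(t,\xi/b_t)\to\E\exp(-c\,\xi^\gamma D)$ for $\xi\ge0$.
\end{itemize}
\end{thm}

For example, let $h(x)\sim c\,x^\beta$ with complex $c\neq0$. If $\beta<-2$, part (i) applies. Otherwise, solving \eqref{eq:m} and rescaling by a constant, we get $\phi(t,\xi/b_t)\to\E\exp(-c\,\xi^\gamma D)$ with
$$
b_t^\gamma=e^{\Phi(\gamma)t}\times
\begin{cases}
\sqrt{2/\pi}\;2^{\beta/2}\,\Gamma(1+\beta/2)\,(\sigma^2t)^{(\beta-1)/2},&\beta>-2,\\[2pt]
(2\pi)^{-1/2}\,(\sigma^2t)^{-3/2}\log t,&\beta=-2.
\end{cases}
$$
The case $\beta=0$ is the theorem of \cite{BBM}. Part (i) replaces the moment of order $\alpha>\gamma$ in \cite{BKM} by the condition $J<\infty$, which by part (ii) is optimal for $\gamma\ne1$. On the other hand, \cite{BKM} allows random $N$ and weaker moments of the weights, which we do not consider. The only data for which Theorem \ref{thm:norm} does not supply the scale in (S) have $\gamma=1$, $J=\infty$ and $\liminf|c_t|=0$. For them our $b_t$ is a quantile of the solution.

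Theorem \ref{thm:main} is a counterpart of Bramson's description \cite{Bramson} of the data attracted by the minimal Fisher--KPP wave. Equation \eqref{eq:kinetic} is nonlocal and its solutions are complex, so the comparison principle is not available. For the Fisher--KPP equation, power prefactors and the special role of $\beta=-2$ are studied in \cite{AGX}. For branching random walks the closest work is that of Ghosh and Mallein \cite{GM} on the extremes of a walk with perturbed last generation. They treat regularly varying prefactors of index in $(-2,0)$, as well as constant ones, and predict a transition at index $-2$.

Section \ref{sec:rep} recalls the probabilistic representation of $\phi$ and proves barrier estimates for the associated L\'evy process. Section \ref{sec:lln} contains the law of large numbers for the branching random walk. Both theorems are proved in Section \ref{sec:proofs}.

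\section{Probabilistic representation and barrier estimates}\label{sec:rep}

\subsection{The branching random walk}
Start with one particle at $0$. Each particle moves with constant velocity $\Phi(\gamma)$. At rate one it is replaced by $N$ children, whose displacements form an independent copy of $(-\gamma\log A_j)_{j\le N}$. Let $\cN_t$ be the set of particles alive at time $t$, let $V_s(v)$ be the position of $v\in\cN_t$, or of its ancestor, at time $s\le t$, and let $(\cF_t)$ be the natural filtration. When $t$ is clear we write $\sum_v$ for the sum over $\cN_t$ and $V$ for $V_t(v)$. Under $\P_a$ the first particle starts at $a$.

For a random variable $U$ put
$$
\cL_t(U)=\sum_{v\in\cN_t}e^{-V_t(v)/\gamma}U_v,
$$
where the $U_v$ are independent copies of $U$, independent of the walk. By the branching property $\cL_{t+s}(U)\overset d=\cL_t(\cL_s(U))$. By \cite[Proposition 2.5]{BBM}, the unique solution of \eqref{eq:kinetic} is given by
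$$
\phi(t,e^{-\mu(\gamma)t}\xi)=\E e^{i\xi W_t},\qquad W_t:=\cL_t(X_0).
$$

The martingale $M_t=\sum_ve^{-V}$ tends to $0$ a.s., and $\sqrt t\,M_t\to\sqrt{2/(\pi\sigma^2)}\,D$ in probability, where
\begin{equation}\label{eq:D}
D=\lim_{n\to\infty}D_n\in(0,\infty)\quad\text{a.s.},\qquad D_n=\sum_{v\in\cN_n}V_n(v)e^{-V_n(v)};
\end{equation}
see \cite{AS}, \cite[Chapter 5]{Shi} and \cite[Proposition 3.2]{BBM}. Hence $\min_vV_t(v)\to\infty$ a.s. Moreover, for every $s$ we have $D=\sum_{v\in\cN_s}e^{-V_s(v)}D^{(v)}$ with independent copies $D^{(v)}$ of $D$. Since $V_s(v)\in\Phi(\gamma)s+\G$, the law with characteristic function $w_\kappa$ is a fixed point of $\cL_s$ whenever $\Phi(\gamma)s\in\G$.

Fix $p\in(1,2]$ with $p\gamma<s_\infty$, and fix $\rho\in(1/p,1)$. We have
\begin{equation}\label{eq:Lp}
\sup_{s\le T}\E\Bigl(\sum_{v\in\cN_s}e^{-\beta V_s(v)}\Bigr)^p<\infty,\qquad0<\beta\le1,\ T<\infty.
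\end{equation}
Indeed, as in \cite[Lemma 3.9]{BBM}, bound the $p$th power by $|\cN_s|^{p-1}\sum_ve^{-p\beta V}$ and apply H\"older's inequality. It suffices that $|\cN_T|$ has all moments and that $\Phi(p'\beta\gamma)<\infty$ for some $p'>p$.

Let $S$ be the compound Poisson process with L\'evy measure $\Pi=\E\sum_jA_j^\gamma\delta_{-\gamma\log A_j}$, plus the drift $\Phi(\gamma)t$. Then $\E e^{\theta S_t}=e^{t\psi(\theta)}$, and by (A) the function $\psi$ is analytic near $0$, with $\psi'(0)=0$ and $\psi''(0)=\sigma^2>0$. The many-to-one formula reads
$$
\E_a\sum_{v\in\cN_t}e^{-V_t(v)}F(V_s(v),s\le t)=e^{-a}\,\E F(a+S_s,s\le t).
$$

Let $\theta_0>0$ be a sufficiently small constant. For $\theta\in[0,\theta_0]$ let $\P^\theta$ be the law of $S$ tilted by the martingale $e^{\theta S_t-t\psi(\theta)}$. For small $x/t\ge0$ we have $tI(x/t)=\theta x-t\psi(\theta)$, where $\theta=\theta(x/t)$ solves $\psi'(\theta)=x/t$, and $\theta\sim x/(\sigma^2t)$ as $x/t\to0$.

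Let $\lambda_t$ be Lebesgue measure if $\G=\R$, and $d$ times the counting measure on $\Phi(\gamma)t+d\Z$ if $\G=d\Z$. Write
$$
G^\circ_t(x)=\int G(z-x)\,\lambda_t(\dd z),
$$
and let $\nn_u$ be the centered normal density with variance $\sigma^2u$. We use the local limit theorem of Gnedenko and Stone \cite{Petrov,Stone} in the following form. For $G\in C_c(\R)$, as $t\to\infty$ and $\theta\to0$, uniformly in $x$,
\begin{equation}\label{eq:llt}
\sqrt t\,\E^\theta G(S_t-x)=G^\circ_t(x)\,\nn_1\Bigl(\frac{x-t\psi'(\theta)}{\sqrt t}\Bigr)+o(1).
\end{equation}
Also, for all $t>0$, $z\in\R$ and $\theta\in[0,\theta_0]$,
\begin{equation}\label{eq:conc}
\P^\theta\{S_t\in[z,z+1]\}\le Ct^{-1/2}.
\end{equation}
The usual Fourier proofs are uniform in $\theta$, because the third moments of $S_1$ under $\P^\theta$ are bounded and $|\E^\theta e^{i\omega S_t}|\le\exp(-t\int(1-\cos\omega z)e^{-\theta_0|z|}\Pi(\dd z))$. With $\widetilde S_s=S_s-s\psi'(\theta)$ we further have
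\begin{equation}\label{eq:osc}
\P^\theta\Bigl\{\sup_{s\le t}|\widetilde S_s|>R,\ S_t\in[z,z+1]\Bigr\}\le C\sqrt t/R^2.
\end{equation}
Indeed, $\widetilde S$ moves by more than $R/2$ during one half of $[0,t]$. Apply Kolmogorov's inequality to that half and \eqref{eq:conc} to the other.

\subsection{Barrier estimates}
Put $\delta=1/8$. For $a\ge0$ and real $n>0$ let
$$
E_n=E_n^\pm(a)=\{a+S_s\ge\pm s^\delta\text{ for all }s\le n\}.
$$
For $z>0$ let $k_u(b,z)=(\nn_u(z-b)-\nn_u(z+b))/b$ if $b>0$, and $k_u(0,z)=-2\nn_u'(z)$. The first step of the next proof follows an idea of Denisov, Sakhanenko and Wachtel \cite{DSW}.

\begin{lem}\label{lem:one}
The following statements hold for either sign.
\begin{itemize}
\item[(i)] $\P^\theta(E_n)\le C(1+a)(\theta+n^{-1/2})$ for $\theta\in[0,\theta_0]$.
\item[(ii)] If $a,n\to\infty$ and $a/\sqrt n\to b\in[0,\infty)$, then the measures $\frac{\sqrt n}a\P\{(a+S_n)/\sqrt n\in\dd z,\,E_n\}$ converge weakly to $k_1(b,z)\1_{\{z>0\}}\dd z$.
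\item[(iii)] If $a\to\infty$, $\theta a\to0$ and $\theta\sqrt n\to\infty$, then the measures $\frac1{2\theta a}\P^\theta\{\widetilde S_n/\sqrt n\in\dd z,\,E_n\}$ converge weakly to $\nn_1(z)\dd z$.
\end{itemize}
Part {\rm(i)} with $\theta=0$ and part {\rm(ii)} also hold for $-S$.
\end{lem}

\begin{proof}
Let $\tau=\inf\{s:a+S_s<\pm s^\delta\}$ and $\Lambda=\sup_s(|S_s-S_{s-}|-s^\delta)_+$. Since $\Pi$ has exponential tails, so does $\Lambda$. On $\{\tau<\infty\}$ we have $|a+S_\tau|\le2\tau^\delta+\Lambda$.

Both $\1_{E_n}$ and $(S_n)_+$ are increasing functions of the increments of $S$. Harris's inequality and optional stopping give, for $n\ge1$,
\begin{equation}\label{eq:harris}
c\sqrt n\,\P(E_n)\le\E[(S_n)_+;E_n]\le\E[a+S_n+n^\delta;E_n]\le a+\E\Lambda+2\E(\tau\wedge n)^\delta.
\end{equation}
If $K=\sup_{s\le n}\sqrt s\,\P(E_s)$, then $\E(\tau\wedge n)^\delta\le CK^{2\delta}$. Thus $K\le C(1+a+K^{1/4})$, and so $K\le C(1+a)$. This proves (i) for $\theta=0$ and shows that $\E\tau^{2\delta}\le C(1+a)^{1/2}$.

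For small complex $\zeta$ let $\zeta^*=-\zeta+O(\zeta^2)$ be the second solution of $\psi(\zeta^*)=\psi(\zeta)$ near zero. Take $\zeta=\theta+i\omega/\sqrt n$, where $\omega$ is fixed and $n$ is large if $\omega\neq0$. Since $\Re\psi(\zeta)\ge c\theta^2-C\omega^2/n$, we have
\begin{equation}\label{eq:damp}
|e^{-s\psi(\zeta)}|\,e^{4|\zeta|s^\delta}\le C_\omega,\qquad s\le n.
\end{equation}
Stop the martingale $e^{-s\psi(\zeta)}(e^{\zeta(a+S_s)}-e^{\zeta^*(a+S_s)})$ at $\tau\wedge n$. On $E_n^c$ its stopped value is at most $C_\omega|\zeta|(\tau^\delta+\Lambda)e^{2|\zeta|\Lambda}$ in modulus. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:wald}
e^{-n\psi(\zeta)}\E\bigl[e^{\zeta(a+S_n)}-e^{\zeta^*(a+S_n)};E_n\bigr]=e^{\zeta a}-e^{\zeta^*a}+O\bigl(|\zeta|(1+a)^{1/4}\bigr).
\end{equation}
If $\Re\zeta^*\le0$, then by \eqref{eq:damp} the term with $\zeta^*$ on the left is $O(\P(E_n))=O((1+a)/\sqrt n)$. Taking $\omega=0$ and dividing by $e^{\theta a}$ proves (i).

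In the setting of (iii) we also have $\Re\zeta^*\le0$ eventually. Hence $e^{-n\psi(\zeta)}\E[e^{\zeta S_n};E_n]\sim2\theta a$. This means that $\E^\theta[e^{i\omega\widetilde S_n/\sqrt n};E_n]\sim2\theta a\,e^{-\sigma^2\omega^2/2}$, which is (iii).

For (ii) take $\theta=0$. Replacing $\zeta^*$ by $-\zeta$ in \eqref{eq:wald} costs $O(n^{-1/2})$, so
$$
\frac{\sqrt n}a\,\E\Bigl[\sin\frac{\omega(a+S_n)}{\sqrt n};E_n\Bigr]\to e^{-\sigma^2\omega^2/2}\,\frac{\sin\omega b}b=\int_0^\infty\sin(\omega z)k_1(b,z)\,\dd z,
$$
where the ratio is read as $\omega$ if $b=0$. By \eqref{eq:harris} the measures in (ii) are bounded and tight, and their limit points live on $[0,\infty)$. The limit points have no atom at $0$, because $\P\{a+S_n\le\eps\sqrt n,E_n\}\le(C\eps+o(1))\P(E_{n/2})$ by \eqref{eq:conc}. They are therefore determined by their sine transform. The same arguments apply to $-S$.
\end{proof}

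Let $\cB_t^\pm(L)$ be the set of paths $f$ on $[0,t]$ such that
$$
f(s)\ge\pm s^\delta\quad(0\le s\le t/2),\qquad f(s)\ge L\pm(t-s)^\delta\quad(t/2<s\le t).
$$

\begin{lem}\label{lem:two}
{\rm(i)} For $t\ge1$, $a\ge0$, $L,z\in\R$ and $\theta\in[0,\theta_0]$, the probability $\P\{a+S\in\cB^-_t(L),\ a+S_t\in[z,z+1]\}$ is bounded by each of
$$
C(1+a)(1+(z-L)_+)t^{-3/2}\qquad\text{and}\qquad C(1+a)(\theta+t^{-1/2})t^{-1/2}e^{t\psi(\theta)-\theta(z-a)}.
$$
{\rm(ii)} Let $t\to\infty$, $a\to\infty$, $0\le L\le\ell_t$, $y:=x-L\to\infty$ and $a(x+\sqrt t)=o(t)$. Then for $G\in C_c(\R)$ and either sign,
$$
\E[G(a+S_t-x);\,a+S\in\cB_t^\pm(L)]=\frac{\sqrt{2/\pi}}{\sigma^3t^{3/2}}\,a\,y\,e^{-tI(x/t)}\bigl(G_t^\circ(x-a)+o(1)\bigr).
$$
\end{lem}

\begin{proof}
The reversed process $\widehat S_r=S_{(t-r)-}-S_t$ is distributed as $-S$. Denote its barrier events by $\widehat E_n^\pm(\cdot)$.

{\sc Proof of part (i).} The event in question implies the independent events $E^-_{t/3}(a)$ and $\widehat E^-_{t/3}((z-L)_++1)$. Apply Lemma \ref{lem:one}(i) to both, and \eqref{eq:conc} to the middle third. For the second bound pass to $\P^\theta$ and keep only $E^-_{t/3}(a)$ and the condition on the endpoint.

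{\sc Proof of part (ii).} We may assume that $G\ge0$ is supported in $[-R,R]$ and that $x/\sqrt t\to b\in[0,\infty]$. Write $G^\circ=G_t^\circ(x-a)$.

Suppose $b<\infty$. Fix $\eta\in(0,1)$ and put $u=(1-\eta)/2$, $n=ut$. When $|a+S_t-x|\le R$, the barrier condition on $[t-n,t]$ follows from $\widehat E_n^\pm(y-R)$ and a.s.\ implies $\widehat E_n^\pm(y+R)$. Replace it by either of these events, and ignore for the moment the condition on $(n,t-n)$. Apply \eqref{eq:llt} to the middle increment and Lemma \ref{lem:one}(ii) to the two outer pieces. The resulting expectation is
$$
\frac{ay}{t^{3/2}}\Bigl(G^\circ\int_0^\infty\!\!\int_0^\infty k_u(0,z)\,\nn_\eta(z-z')\,k_u(b,z')\,\dd z\,\dd z'+o(1)\Bigr).
$$
As $\eta\to0$ the double integral tends to
$$
\int_0^\infty k_{1/2}(0,z)k_{1/2}(b,z)\,\dd z=\frac{2\nn_1(b)}{\sigma^2}=\frac{\sqrt{2/\pi}}{\sigma^3}e^{-b^2/(2\sigma^2)}.
$$
This gives the upper bound. For the lower bound restrict to $a+S_n\ge\eps\sqrt t$, that is, to $z\ge\eps$. A path which then violates the middle condition moves by more than $\eps\sqrt t/2$ during $(n,t-n)$. By \eqref{eq:osc} and Lemma \ref{lem:one}(i), such paths contribute at most $C\sqrt\eta\,\eps^{-2}ayt^{-3/2}$. Let $\eta\to0$ and then $\eps\to0$.

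Suppose $b=\infty$, and take $\theta=\theta(x/t)\sim y/(\sigma^2t)$. Since $\theta a\to0$, the expectation equals
$$
(1+o(1))\,e^{-tI(x/t)}\,\E^\theta[G(a+\widetilde S_t);\,a+S\in\cB_t^\pm(L)].
$$
By Lemma \ref{lem:one}(iii) and \eqref{eq:llt},
$$
\E^\theta\bigl[G(a+\widetilde S_t);\,E_{t/2},\ \widetilde S_{t/2}\ge-x/8\bigr]=2\theta a\,t^{-1/2}\bigl(G^\circ\nn_1(0)+o(1)\bigr),
$$
and the same is true without the restriction on $\widetilde S_{t/2}$. Crossing the barrier at a time $s>t/2$ forces $\widetilde S_s<-x/3$. By \eqref{eq:osc}, such paths contribute $O(\theta a\sqrt t/x^2)=o(\theta at^{-1/2})$ to the last display. This proves (ii).
\end{proof}

\section{A law of large numbers in the boundary case}\label{sec:lln}

Let $\cC$ be the class of continuous functions $G:\R\to\mathbb C$ with $|G(x)|\le Ce^{-\beta|x|}$ for some $C,\beta>0$. A family $(\nu_t)$ of locally finite complex measures on $\R$ is called \emph{tame} if
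$$
\int e^{-\beta(x-\ell_t)}|\nu_t|(\dd x)=o(t^{3/2})\quad\text{for every }\beta\in(0,1).
$$
Here and below $t$ may tend to infinity along any sequence. Put $\|\nu_t\|=\int q_t\,\dd|\nu_t|$.

\begin{prop}\label{prop:lln}
Let $G\in\cC$ and let $(\nu_t)$ be tame. As $t\to\infty$, the following relations hold.
\begin{itemize}
\item[(i)] $\displaystyle\sum_{v\in\cN_t}e^{-V_t(v)}(G*\nu_t)(V_t(v))=D\int G^\circ_tq_t\,\dd\nu_t+o_\P(1+\|\nu_t\|)$.
\item[(ii)] Up to errors $o(1+\|\nu_t\|)$,
$$
\int(G*\nu_t)q_t\,\dd\lambda_t=\int G_t^\circ q_t\,\dd\nu_t,\qquad\int(G*\nu_t)q_t\,\dd x=\int G\,\dd x\int q_t\,\dd\nu_t.
$$
\end{itemize}
\end{prop}

Related results for branching random walks, on the scale $\sqrt t$ and for near-critical exponential weights, are due to Madaule \cite{Mad16} and Pain \cite{Pain}. Flath \cite{Flath} counts the particles of branching Brownian motion at a given sublinear distance from the tip. We need arbitrary mixtures of all such distances. The proof uses two-level barriers as in \cite{Aid}, and conditioning at a large fixed time as in \cite{BM}. We begin with two lemmas.

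\begin{lem}\label{lem:barrier}
There is $t_0$ such that for $t\ge t_0$ and $a,\alpha\ge0$,
\begin{equation}\label{eq:barrier}
\P_a\{\text{the path of some }v\in\cN_t\text{ is not in }\cB_t^-(\ell_t-\alpha)\}\le e^{-a}\bigl(1+C(1+a)e^{-\alpha}\bigr).
\end{equation}
Moreover, for every Borel function $F\ge0$ and $\eps>0$,
\begin{equation}\label{eq:first}
\P\Bigl\{\sum_ve^{-(V-\ell_t)}F(V-\ell_t)>\eps\Bigr\}\le C(1+a)\Bigl(e^{-a}+\frac1\eps\sum_{j\ge0}(1+j)\sup_{[j-a,j-a+1]}F\Bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:tight}
\sum_ve^{-(1+\beta)(V-\ell_t)}=O_\P(1)\quad\text{for every }\beta>0.
\end{equation}
\end{lem}

\begin{proof}
By Doob's inequality for $M_t$, the probability that some particle ever goes below $0$ is at most $e^{-a}$. Suppose this does not happen, but some particle goes below the curve $f(s)=\ell_t-\alpha-(t-s)^\delta$. Let $k\ge1$ be the largest integer for which this occurs during $(s_k,s_k+1]$, where $s_k=t-k$. Then $k\le\ell_t^8+1\le t/2$. Since $f(s)\ge f(s_k)-(s_k-s)^\delta$ for $s\le s_k$, all paths up to time $s_k$ belong to $\cB_{s_k}^-(f(s_k))$.

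Apply Doob's inequality to the martingale $e^{-s\psi(-\theta_0)}\sum_{v\in\cN_s}e^{-(1+\theta_0)V_s(v)}$. It shows that a particle at $z$ has a descendant below $f(s_k)+1$ within unit time with probability at most $Ce^{-(1+\theta_0)(z-f(s_k))}$. By the many-to-one formula and Lemma \ref{lem:two}(i), a given value of $k$ therefore has probability at most
$$
Ce^{-a}e^{f(s_k)}(1+a)t^{-3/2}\sum_{j\ge0}(1+j)e^{-\theta_0j}\le C(1+a)e^{-a-\alpha-k^\delta}.
$$
Summing over $k$ gives \eqref{eq:barrier}.

Under $\P$, outside an event of probability $C(1+a)e^{-a}$, all paths shifted by $a$ thus lie in $\cB_t^-(\ell_t)$. Markov's inequality, the many-to-one formula and Lemma \ref{lem:two}(i) now give \eqref{eq:first}. Taking $F(x)=e^{-\beta x}$ gives \eqref{eq:tight}.
\end{proof}

A \emph{window} is a family of intervals $\cW_t=[\ell_t+K_t,\eps_tt]$ with $K_t\to\infty$, $K_t\le\log t$ and $\eps_t\to0$. Given a window and $0\le G\in\cC$, put
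$$
Z_{t,x}=\frac1{q_t(x)}\sum_ve^{-V}G(V-x),\qquad x\in\cW_t.
$$
Let $Z^+_{t,x}$ and $Z^-_{t,x}$ be the same sum restricted to paths in $\cB_t^+(\ell_t)$ and in $\cB_t^-(\ell_t-\sqrt{K_t})$, respectively. Thus $Z^+_{t,x}\le Z^-_{t,x}\le Z_{t,x}$.

\begin{lem}\label{lem:moments}
For every $\eps>0$ there is $a_0$ such that for $a\ge a_0$
\begin{equation}\label{eq:mean}
\limsup_{t\to\infty}\sup_{x\in\cW_t}\bigl|\E_aZ^\pm_{t,x}-ae^{-a}G_t^\circ(x-a)\bigr|\le\eps ae^{-a}.
\end{equation}
Furthermore, with $C$ independent of $a\ge0$,
\begin{equation}\label{eq:var}
\limsup_{t\to\infty}\sup_{x\in\cW_t}\E_a|Z^+_{t,x}-\E_aZ^+_{t,x}|^p\le Ce^{-a}.
\end{equation}
\end{lem}

\begin{proof}
Let $x\in\cW_t$ and $\theta=\theta(x/t)$, so that $\theta\to0$ uniformly. For $u\in[t/2,t]$, $z\ge0$, $j\in\Z$ and $L\in[\ell_t-\sqrt{K_t},\ell_t]$ we have
\begin{equation}\label{eq:dom}
\P\{z+S\in\cB_u^-(L),\ z+S_u-x\in[j,j+1]\}\le C(1+z)(1+|j|)e^{\theta(z+|j|)}q_t(x).
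\end{equation}
This follows from the first bound of Lemma \ref{lem:two}(i) if $x\le\sqrt t$, and from the second if $x>\sqrt t$.

If \eqref{eq:mean} failed for arbitrarily large $a$, it would fail along a sequence with $a\to\infty$ and $a(x+\sqrt t)=o(t)$. By the many-to-one formula and Lemma \ref{lem:two}(ii), this is impossible for compactly supported $G$. The bound \eqref{eq:dom} controls the tails of a general $G$.

To prove \eqref{eq:var}, call $v\in\cN_s$ \emph{good} if its path obeys the constraints of $\cB_t^+(\ell_t)$ up to time $s$. By the branching property, $\E_a[Z^+_{t,x}|\cF_s]$ is the sum of $F_s(V_s(v))$ over the good particles, for a deterministic function $F_s$. For large $t$ we claim that
\begin{equation}\label{eq:Fs}
\begin{aligned}
F_s(z)&\le Ce^{-\rho z}&&\text{for } s\le t/2,\ z\ge0,\\
F_s(z)&\le CK_t^{-1}e^{-\rho(z-\ell_t)}&&\text{for } s>t/2,\ z\ge\ell_t.
\end{aligned}
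\end{equation}
For $s\le t/2$ the rest of a counted path lies in $\cB^-_{t-s}(\ell_t)$, so \eqref{eq:dom} gives $F_s(z)\le C(1+z)e^{-(1-\theta)z}$. For $s>t/2$ we drop the constraints and use $G(y)\le Ce^{\theta y}$:
$$
F_s(z)\le\frac{Ce^{-z}e^{\theta(z-x)+(t-s)\psi(\theta)}}{q_t(x)}\le\frac C{K_t}e^{-(1-\theta)(z-\ell_t)}e^{\theta\ell_t-t\psi(\theta)/2}.
$$
The last factor is bounded, since $\psi(\theta)\ge c\theta^2$. This proves \eqref{eq:Fs}.

Divide $[0,t]$ into $2\lceil t\rceil$ equal steps. The increment of $\E_a[Z_{t,x}^+|\cF_s]$ over a step $[s,s']$ is the sum of $\Xi_v-\E_a[\Xi_v|\cF_s]$ over the good $v\in\cN_s$. Here $\Xi_v$ is the sum of $F_{s'}$ over the good descendants of $v$, and these variables are independent given $\cF_s$. The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum d_i|^p\le2\sum\E|d_i|^p$ for martingale differences. Applying it twice, we get
$$
\E_a|Z_{t,x}^+-\E_aZ_{t,x}^+|^p\le C\sum_{[s,s']}\E_a\sum_{v\in\cN_s\text{ good}}\Xi_v^p.
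$$
Put $c_0=p\rho-1>0$. We estimate each step by \eqref{eq:Fs}, \eqref{eq:Lp} and the many-to-one formula.

If $s'\le t/2$, good particles have $V_s(v)\ge s^\delta$, and the step contributes at most $Ce^{-a}e^{-c_0s^\delta}$. If $t/2\le s<3t/4$, they have $V_s(v)\ge(t/4)^\delta$, and the step contributes at most $Ce^{-a}t^3e^{-c_0(t/4)^\delta}$. If $s\ge3t/4$ and $t$ is large, a good path lies in $\cB_s^-(\ell_t)$ and ends above $\ell_t+(t-s)^\delta$. By Lemma \ref{lem:two}(i), the step then contributes at most
$$
CK_t^{-p}(1+a)e^{-a}\sum_{j\ge\lfloor(t-s)^\delta\rfloor}(1+j)e^{-c_0j}.
$$
The total is at most $Ce^{-a}(1+(1+a)K_t^{-p})$, and \eqref{eq:var} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lln}]
{\sc Reduction to a window.} Let $|G|\le Ce^{-\beta|\cdot|}$ with $\beta<1$. First let $\nu_t'$ be the restriction of $|\nu_t|$ to $(-\infty,\ell_t+K)$, with $K$ fixed. Tameness gives $\|\nu_t'\|\to0$ and
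$$
(|G|*\nu_t')(z)\le o(t^{3/2})\,e^{-\beta(z-\ell_t)}\quad\text{uniformly in }z.
$$
By \eqref{eq:tight} and the bound $q_t(z)\le Ct^{-3/2}(z-\ell_t)_+$, the contribution of $\nu_t'$ to every sum and integral in the proposition tends to zero in probability.

Next let $\nu_t'$ be the restriction of $|\nu_t|$ to $(\eps t,\infty)$, with $\eps$ fixed. For small $\theta>0$ we have
$$
(|G|*\nu_t')(z)\le Ce^{\theta z}\int e^{-\theta x}\nu_t'(\dd x),\qquad\int e^{-\theta x}\nu_t'(\dd x)=o(t^{3/2})\,e^{-\theta\eps t/2}.
$$
Moreover, $\E\sum_ve^{-(1-\theta)V}=e^{t\psi(\theta)}$ and $q_t(z)\le Cz_+e^{t\psi(2\theta)-2\theta z}$. Choose $\theta$ so small that $\psi(2\theta)<\theta\eps/2$. Then all contributions again tend to zero.

Both conclusions persist when $K\to\infty$ and $\eps\to0$ slowly enough. We may therefore assume that $\nu_t$ is carried by a window $\cW_t$.

{\sc Proof of part (ii).} For $x\in\cW_t$, convexity of $I$ gives $q_t(z)/q_t(x)\le(1+|z-x|)e^{\theta(x/t)|z-x|}$. This ratio tends to $1$ uniformly when $z-x$ is bounded. Hence $\int G(z-x)q_t(z)\lambda_t(\dd z)=q_t(x)(G_t^\circ(x)+o(1))$ uniformly in $x\in\cW_t$, and likewise for Lebesgue measure. Integrate with respect to $\nu_t$.

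{\sc Proof of part (i).} By linearity we may assume that $G\ge0$ and that $\pi_t(\dd x)=q_t(x)\nu_t(\dd x)$ is a probability measure. We must show that $T_t-\Gamma_tD\to0$ in probability, where $T_t=\int Z_{t,x}\,\pi_t(\dd x)$ and $\Gamma_t=\int G_t^\circ\,\dd\pi_t=O(1)$.

Fix $\eps>0$ and $n\in\N$, and condition on $\cF_n$. Apply Lemmas \ref{lem:barrier} and \ref{lem:moments} to the finitely many subtrees rooted in $\cN_n$, with time horizon $t-n$ and starting points $a=V_n(v)$. Note that $q_{t-n}/q_t\to1$ uniformly on $\cW_t$, and that $G^\circ_{t-n}(x-a)=G_t^\circ(x)$. Let $T_t^+\le T_t^-$ be obtained from $T_t$ by imposing in each subtree the restrictions that define $Z^+$ and $Z^-$. On $\{\min_vV_n(v)\ge a_0\}$ we obtain, as $t\to\infty$,
\begin{align*}
\P\{T_t\ne T_t^-\,|\,\cF_n\}&\le M_n+o(1),\\
\bigl|\E[T_t^\pm|\cF_n]-\Gamma_tD_n\bigr|&\le\eps D_n+o(1),\\
\E\bigl[\,|T_t^+-\E[T_t^+|\cF_n]|^p\,\big|\,\cF_n\bigr]&\le CM_n+o(1).
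\end{align*}
The last line uses Jensen's inequality for $\pi_t$ and the von Bahr--Esseen inequality. The second line also gives $\E[T_t^--T_t^+|\cF_n]\le2\eps D_n+o(1)$. Let $t\to\infty$, then $n\to\infty$, and then $\eps\to0$. Since $M_n\to0$, $D_n\to D$ and $\min_vV_n(v)\to\infty$, the claim follows.
\end{proof}

We record one consequence. Let $x_t=o(t)$ and $x_t-\ell_t\to\infty$. Then $tI(x_t/t)=o(x_t-\ell_t)$, so $\nu_t=\delta_{x_t}/q_t(x_t)$ is tame. Choose $0\le G\in C_c(\R)$ supported in $(-\infty,0]$ with $\inf_{t,x}G_t^\circ(x)>0$. Proposition \ref{prop:lln}(i) then yields
\begin{equation}\label{eq:count}
\P\bigl\{\#\{v\in\cN_t:V_t(v)\le x_t\}\ge e^{(1-\eps)(x_t-\ell_t)}\bigr\}\to1\quad\text{for every }\eps>0.
\end{equation}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:norm}}\label{sec:proofs}

We first study initial data that depend on $t$. A family of random variables $(U_t)$ is called \emph{tame} if $\E|U_t|^{\beta\gamma}=o(t^{3\beta/2})$ for all $\beta\in(0,1)$, and $\E U_t=0$ in case $\gamma>1$. For such a family put
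$$
Z_t=\cL_t(U_t),\qquad u_t(x)=1-\E\exp(ie^{-x/\gamma}U_t),\qquad h_t(x)=e^xu_t(x),
$$
$$
\nu_t^\pm(B)=\E\bigl[|U_t|^\gamma;\ \pm U_t>0,\ \gamma\log|U_t|\in B\bigr],\qquad\nu_t=\nu_t^++\nu_t^-.
$$
For every $\beta\in(0,1)$ we have
\begin{equation}\label{eq:null}
|u_t(x)|\le2e^{-\beta x}\E|U_t|^{\beta\gamma}=o(1)\,e^{-\beta(x-\ell_t)}.
\end{equation}
The measures $\nu_t^\pm$ are tame by definition, and $h_t(x)\dd x$ is tame by \eqref{eq:null}. By \eqref{eq:null} and \eqref{eq:tight}, $\sum_v|u_t(z+V)|^2\to0$ in probability for each fixed $z$. Since $|1-u-e^{-u}|\le|u|^2$ when $\Re u\ge0$, it follows that
\begin{equation}\label{eq:prod}
\E\exp(ie^{-z/\gamma}Z_t)=\E\prod_v(1-u_t(z+V))=\E\exp\Bigl(-e^{-z}\sum_ve^{-V}h_t(z+V)\Bigr)+o(1).
\end{equation}

The link with Proposition \ref{prop:lln} is the identity
\begin{equation}\label{eq:mixture}
h_t=g_+*\nu_t^++g_-*\nu_t^-,\qquad g_\pm(x)=e^x\bigl(1-\exp(\pm ie^{-x/\gamma})\pm ie^{-x/\gamma}\1_{\{\gamma>1\}}\bigr).
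\end{equation}
The functions $g_\pm$ are complex conjugates, and $\Re g_\pm\ge0$. They tend exponentially fast to $0$ at $-\infty$ and to a constant $g_\pm(\infty)$ at $+\infty$. This constant is $\mp i$ if $\gamma=1$, it is $1/2$ if $\gamma=2$, and it is $0$ otherwise. Hence, for a probability density $k\in C_c(\R)$,
\begin{equation}\label{eq:three}
h_t=(g_+-g_+*k)*\nu_t^++(g_--g_-*k)*\nu_t^-+k*h_t,
\end{equation}
and each of the three terms is the convolution of a function in $\cC$ with a tame measure.

We also need to linearize $\cL_s$ for fixed $s$. Let $P_sf(x)=\E f(x+S_s)$, and let $\tilde h_t$ be defined like $h_t$, with $\cL_s(U_t)$ in place of $U_t$. If $|1-u_j|\le1$ and $\Sigma=\sum|u_j|$, then
$$
\Bigl|1-\prod(1-u_j)-\sum u_j\Bigr|\le\min(2\Sigma,\Sigma^2)\le2\Sigma^p.
$$
So the many-to-one formula, \eqref{eq:null} and \eqref{eq:Lp} give
\begin{equation}\label{eq:lin}
|\tilde h_t(x)-P_sh_t(x)|\le C_s\bigl(\E|U_t|^{\rho\gamma}\bigr)^pe^{-(p\rho-1)x}.
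\end{equation}

Finally, let $U$ be any random variable, and let $U_v,U_v'$ be independent copies of it. L\'evy's inequality for symmetric summands, applied conditionally on $\cF_t$, gives
\begin{equation}\label{eq:levy}
\P\Bigl\{\max_ve^{-V/\gamma}|U_v-U_v'|>2b\Bigr\}\le4\,\P\{|\cL_t(U)|>b\},\qquad b\ge0.
\end{equation}

\begin{lem}\label{lem:approx}
Let $(U_t)$ be tame with $\int|h_t|q_t\,\dd x=O(1)$. Put
$$
c_t=\int h_tq_t\,\dd x,\qquad f_t(z)=\int h_t(x+z)q_t(x)\,\lambda_t(\dd x).
$$
Every sequence of times tending to infinity has a subsequence along which
\begin{itemize}
\item $f_t$ converges pointwise to a continuous $\G$-periodic function $f$, and $c_t$ converges to the mean value of $f$;
\item $\E e^{i\xi Z_t}\to w_\kappa(\xi)$, where $\kappa\in\cK$ and $\kappa(e^{-z/\gamma})=e^{-z}f(z)$.
\end{itemize}
Moreover, $\int|h_t|q_t\,\dd\lambda_t=O(1)$. If $\gamma\neq1$, then $\int|h_t|q_t\,\dd x\le C\Re c_t+o(1)$.
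\end{lem}

\begin{proof}
Choose a nonzero $G\in C_c(\R)$ with $0\le G\le\Re g_+$. Then $G*\nu_t\le\Re h_t$, and Proposition \ref{prop:lln}(ii) gives $\|\nu_t\|\le C\Re c_t+o(1)=O(1)$. The last two assertions follow from the same proposition. For the first use \eqref{eq:three}; for the second use that $|\Im g_\pm|\in\cC$ when $\gamma\neq1$.

Write \eqref{eq:three} as $h_t=\sum_{j=1}^3G_j*\nu_{j,t}$, where $\|\nu_{j,t}\|=O(1)$. Proposition \ref{prop:lln}, applied to $G_j(\cdot+z)$, gives
$$
f_t(z)=\sum_j\int(G_j)^\circ_t(x-z)\,q_t(x)\,\nu_{j,t}(\dd x)+o(1),\qquad\sum_ve^{-V}h_t(z+V)=Df_t(z)+o_\P(1).
$$
As functions of $z$, the integrals are $\G$-periodic, uniformly bounded and equicontinuous. The mean value of their sum is $\sum_j\int G_j\,\dd x\int q_t\,\dd\nu_{j,t}=c_t+o(1)$. The Arzel\`a--Ascoli theorem and \eqref{eq:prod} give the stated convergences.

It remains to check that $\kappa\in\cK$. The scaling relation follows from the periodicity of $f$. Furthermore, $\kappa$ is continuous at $0$ and is the pointwise limit of the functions
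$$
\xi\mapsto\int\bigl(1-\E\exp(i\xi e^{-x/\gamma}U_t)\bigr)e^xq_t(x)\,\lambda_t(\dd x).
$$
These are continuous limits of compound Poisson exponents. So $e^{-\kappa}$ is infinitely divisible by L\'evy's continuity theorem.
\end{proof}

\begin{lem}\label{lem:apriori}
If $(U_t)$ is tame and $\P\{|Z_t|>1\}\le1/10$, then $\|\nu_t\|=O(1)$.
\end{lem}

\begin{proof}
Let $G(x)=e^x\min(1,(-x-3)_+)$. Then $G\in\cC$, $\inf_{t,x}G_t^\circ(x)>0$ and $e^{-x}(G*\nu_t)(x)\le\P\{|U_t|>3e^{x/\gamma}\}$. Let $U_t'$ be an independent copy of $U_t$. Whenever $e^{x/\gamma}$ exceeds a median of $|U_t|$, we have
$$
\P\{|U_t-U_t'|>2e^{x/\gamma}\}\ge\tfrac12e^{-x}(G*\nu_t)(x).
$$
The median is $o(e^{\ell_t/\gamma})$. By \eqref{eq:tight}, with probability tending to one the inequality therefore holds at all points $x=V_t(v)$. Suppose $\|\nu_t\|\to\infty$ along a subsequence. By Proposition \ref{prop:lln}(i), the sum of the right-hand sides over $v$ then tends to infinity in probability. So the left-hand side of \eqref{eq:levy}, with $b=1$, tends to $1$. This is a contradiction.
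\end{proof}

\begin{lem}\label{lem:nec}
Let $X$ be a random variable, $s>0$ and $m_t=o(t)$. If $\P\{|\cL_t(X)|>e^{m_t/\gamma}\}\le1/10$ for all large $t\in s\N$, then $X$ satisfies {\rm(M)}.
\end{lem}

\begin{proof}
We may increase $m_t$ so that $m_t\ge\ell_t$. Suppose that a moment of $X$ of order below $\gamma$ is infinite. The same is then true of $X-X'$, where $X'$ is an independent copy. So there are $\eta\in(0,1/2)$ and $y_j\to\infty$ with
$$
\P\{|X-X'|>e^{y_j/\gamma}\}\ge e^{-(1-2\eta)y_j}.
$$
Choose $t_j\in s\N$ with $t_j/y_j\to\infty$ so slowly that $m_{t_j}=o(y_j)$. By \eqref{eq:count}, with probability tending to one at least $e^{(1-3\eta/2)y_j}$ particles lie below $(1-\eta)y_j$ at time $t_j$. With probability tending to one, some of them has $|X_v-X'_v|>e^{y_j/\gamma}$. The maximum in \eqref{eq:levy} then exceeds $e^{\eta y_j/\gamma}>2e^{m_{t_j}/\gamma}$, a contradiction.

Now let $\gamma>1$. For $\beta\in(1/\gamma,1)$ the von Bahr--Esseen inequality gives $\E|\cL_t(X-\E X)|^{\beta\gamma}\le C_\beta e^{t\psi(1-\beta)}$. Since $\psi(1-\beta)\to0$ as $\beta\uparrow1$, we may increase $m_t=o(t)$ so that $\P\{|\cL_t(X-\E X)|>e^{m_t/\gamma}\}\to0$. Hence $|\E X|\sum_ve^{-V/\gamma}\le2e^{m_t/\gamma}$ with probability at least $9/10-o(1)$. Choose $x_t=o(t)$ with $m_t=o(x_t)$. By \eqref{eq:count}, $\sum_ve^{-V/\gamma}\ge e^{(1-1/\gamma)x_t/2}$ with probability tending to one. Therefore $\E X=0$.
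\end{proof}

Real-valued fixed points of smoothing transforms were studied by Alsmeyer and Meiners \cite{AM}. We give a direct proof of the statement we need, including the case $\gamma=1$. The use of a Poisson equation for the associated walk goes back to Durrett and Liggett \cite{DL}.

\begin{lem}\label{lem:fixed}
If $Z\overset d=\cL_s(Z)$ for some $s>0$, then $\E e^{i\xi Z}=w_\kappa(\xi)$ for some $\kappa\in\cK$.
\end{lem}

\begin{proof}
Rescale $Z$ so that $\P\{|Z|>1\}\le1/10$. By Lemma \ref{lem:nec}, the constant family $U_t=Z$, $t\in s\N$, is tame. Also $Z_t\overset d=Z$. In this proof we write $h$ and $\nu$ for $h_t$ and $\nu_t$. By Lemma \ref{lem:approx} it suffices to show that $\int|h|q_t\,\dd x=O(1)$. Taking $\theta=t^{-1/2}$ in the definition of $I$ gives $q_t(x)\le Ct^{-3/2}x_+e^{-x/\sqrt t}$. So it is enough to prove that
\begin{equation}\label{eq:growth}
\int_0^x|h(y)|\,\dd y\le C(1+x)^2,\qquad x\ge0.
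\end{equation}

For large $t$ we have $q_t\ge c/t$ on $[\sqrt t,2\sqrt t]$. Lemma \ref{lem:apriori} therefore gives $\nu((-\infty,x])\le C(1+x_+)^2$. By \eqref{eq:mixture}, $h$ has polynomial growth, and for some $\beta>0$ we have $|h(y+z)-h(y)|\le C(e^{-\beta|\cdot|}*\nu)(y)$ whenever $|z|\le1$. Splitting a general shift into steps of length at most one, we obtain
\begin{equation}\label{eq:incr}
\int_0^x|h(y+z)-h(y)|\,\dd y\le C(1+|z|)^3(1+x)^2,\qquad x\ge0,\ z\in\R.
\end{equation}

The function $R=P_sh-h$ is integrable. At $+\infty$ this follows from \eqref{eq:lin}, because $\tilde h=h$. At $-\infty$ it follows from $|h(x)|\le Ce^{(1-\rho)x}$.

The operator $P_s-1$ is the Fourier multiplier with symbol $e^{s\psi(i\omega)}-1$, which has a zero of order exactly two at the origin. Let $k$ be a Schwartz function with $\int k=1$, whose Fourier transform is supported in a small neighbourhood of $0$ containing no other zero of the symbol. Then $k''=(P_s-1)k_1$ for some Schwartz function $k_1$. Hence $(h*k)''=R*k_1$ is integrable, and so $|(h*k)(x)|\le C(1+|x|)$. By \eqref{eq:incr}, $\int_0^x|h-h*k|\,\dd y\le C(1+x)^2$. These two bounds prove \eqref{eq:growth}.
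\end{proof}

The next lemma requires no bound on $\int|h_t|q_t\,\dd x$. This matters for $\gamma=1$, where large contributions to the drift may cancel.

\begin{lem}\label{lem:compact}
If $(U_t)$ is tame and $\P\{|Z_t|>1\}\le1/10$, then $(Z_t)$ is tight as $t\to\infty$, and every limit law has characteristic function $w_\kappa$ with $\kappa\in\cK$.
\end{lem}

\begin{proof}
Fix $s>0$ with $\Phi(\gamma)s\in\G$, so that $S_s\in\G$ a.s. The functions $G_\pm=P_sg_\pm-g_\pm$ belong to $\cC$. For $\zeta\in\G$, telescoping gives $\int(g_\pm(z+\zeta-x)-g_\pm(z-x))\lambda_t(\dd z)=\zeta g_\pm(\infty)$. Consequently,
$$
(G_\pm)^\circ_t(x)=g_\pm(\infty)\,\E S_s=0\quad\text{for all }t\text{ and }x.
$$
Now $P_sh_t-h_t=G_+*\nu_t^++G_-*\nu_t^-$, and $\|\nu_t\|=O(1)$ by Lemma \ref{lem:apriori}. Proposition \ref{prop:lln}(i), together with \eqref{eq:lin} and \eqref{eq:tight}, shows that
$$
\sum_ve^{-V}(\tilde h_t-h_t)(z+V)\overset\P\to0,\qquad z\in\R.
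$$
The family $(\cL_s(U_t))$ is tame, by subadditivity or by the von Bahr--Esseen inequality. So \eqref{eq:prod} applies to it as well. It follows that the difference of the characteristic functions of $Z_t$ and of $\cL_t(\cL_s(U_t))\overset d=\cL_s(Z_t)$ tends to zero pointwise.

Pass to a subsequence along which the law of $Z_t$ converges vaguely. The limit has mass $a\ge9/10$. Testing against Schwartz functions, we see that the law of $\cL_s(Z_t)$ has the same vague limit, for every $s$ as above.

Suppose $a<1$. Put $Q(Y;r)=\sup_x\P\{Y\in[x,x+r]\}$. Then $\limsup_tQ(Z_t;r)\le\max(a,1-a)=a$ for every $r$. The Kolmogorov--Rogozin inequality \cite[Chapter 2]{Petrov} states that
$$
Q\Bigl(\sum_jY_j;r\Bigr)\le C\Bigl(\sum_j(1-Q(Y_j;r))\Bigr)^{-1/2}
$$
for independent $Y_j$, with an absolute constant $C$. Apply it to $\cL_s(Z_t)$ conditionally on $\cF_s$. Letting $t\to\infty$ and then $r\to\infty$, we get $a\le C(1-a)^{-1/2}\E|\cN_s|^{-1/2}$. This is false for large $s$.

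Thus $a=1$, and $Z_t$ converges in law to some $Z$ with $Z\overset d=\cL_s(Z)$. Lemma \ref{lem:fixed} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\sc (M) implies (S).} Let $b_t^*$ be the smallest $b\ge0$ with $\P\{|W_t|>b\}\le1/10$. We first show that
\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}t^{3/(2\gamma)}b_t^*>0.
\end{equation}
Let $K_t\to\infty$ with $K_t=o(t)$. By \eqref{eq:count}, the number of particles below $\ell_t+K_t$ tends to infinity in probability. Hence $b_t^*\ge ce^{-(\ell_t+K_t)/\gamma}$ for large $t$, with $c>0$ depending only on $X_0$. This follows from \eqref{eq:levy} if $X_0$ is not constant, and is obvious if $X_0$ is a nonzero constant. Since $K_t$ may grow arbitrarily slowly, \eqref{eq:lower} follows.

Suppose $\E|X_0|^\gamma<\infty$. Then $\E[|W_t|^\gamma|\cF_t]\le2M_t\E|X_0|^\gamma$, so $\E|W_t|^{\beta\gamma}\le C\,\E M_t^\beta\to0$ for $\beta\in(0,1)$. By \eqref{eq:lower} the family $U_t=W_t/b_{2t}^*$ is tame. For this family $Z_t\overset d=W_{2t}/b^*_{2t}$.

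Suppose $\E|X_0|^\gamma=\infty$, and put $Y=\gamma\log|X_0|$. For fixed $r$, the measures associated with the variables $e^{(\ell_t-r)/\gamma}X_0$ satisfy
$$
\|\nu_t\|=\E\bigl[e^{Y+\ell_t-r}q_t(Y+\ell_t-r)\bigr]\to\infty
$$
by Fatou's lemma. This remains true if $r=r_t\to\infty$ slowly enough, and then these variables form a tame family. Lemma \ref{lem:apriori} shows that $b_t^*\ge e^{(r_t-\ell_t)/\gamma}$ for large $t$. Hence $U_t=X_0/b_t^*$ is tame. For this family $Z_t\overset d=W_t/b_t^*$.

In both cases Lemma \ref{lem:compact} shows that $W_t/b_t^*$ is tight, with limit points of the form $w_\kappa$. Since $\P\{|W_t|\ge b_t^*\}\ge1/10$, we have $\kappa\not\equiv0$. Thus (S) holds with $b_t=e^{\mu(\gamma)t}b_t^*$.

{\sc (S) implies (M).} The law of a critical profile has no atom at $0$. Indeed, by the scaling relation the L\'evy measure of $\kappa$ is zero or infinite. So for $u>0$ the law corresponding to $e^{-u\kappa}$ is either atomless or a point mass outside $0$, see \cite[Theorem 27.4]{Sato}.

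If $\P\{Z=0\}<1/2$, define $\varsigma(Z)>0$ by $\E e^{-|Z|/\varsigma(Z)}=1/2$. This functional is homogeneous, and it is weakly continuous at the critical profiles. By (S), $\varsigma_t=\varsigma(W_t)$ is defined for large $t$, and (S) also holds with $b_t=e^{\mu(\gamma)t}\varsigma_t$.

Fix $s>0$ with $\Phi(\gamma)s\in\G$. If $W_t/\varsigma_t\to Z$ in law along a sequence, then $W_{t+s}/\varsigma_t\to\cL_s(Z)\overset d=Z$ along that sequence. Hence $\varsigma_{t+s}/\varsigma_t\to1$, and so $\log\varsigma_t=o(t)$ for $t\in s\N$. Lemma \ref{lem:nec} gives (M).

{\sc Convergence.} In the cases listed in the theorem, every limit point of $W_t/\varsigma_t$ is the law of $D^{1/\gamma}Y$, with $Y$ strictly $\gamma$-stable and independent of $D$. A nonzero strictly stable law of given index is determined up to scale by $\P\{Y>0\}$. This probability is $1/2$ if $\gamma=2$ or $X_0$ is symmetric, and it is $1$ if $X_0\ge0$. The scale is fixed by $\varsigma(D^{1/\gamma}Y)=1$. So the limit point is unique.
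\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
{\sc Proof of part (i).} Let $u$, $h$ and $\nu$ be associated with $X_0$. Since $\Re h=\Re g_+*\nu$, the condition $J<\infty$ implies $\int(1+x_+)\,\nu(\dd x)<\infty$. The decomposition \eqref{eq:three} then gives
\begin{equation}\label{eq:dri}
\sum_{j\ge0}(1+j)\sup_{[j,j+1]}|h|<\infty.
\end{equation}
The characteristic function $\varphi_t$ of $t^{3/(2\gamma)}W_t$ satisfies
\begin{equation}\label{eq:varphi}
\varphi_t(e^{-z/\gamma})=\E\prod_v\bigl(1-u(z+V-\ell_t)\bigr).
\end{equation}
Apply \eqref{eq:first} with $F(x)=e^{-z}|h(x+z)|$. By \eqref{eq:dri}, $\sum_v|u(z+V-\ell_t)|\to0$ in probability as $z\to\infty$, uniformly in $t\ge t_0$. So the functions $\varphi_t$ are equicontinuous at $0$, and $t^{3/(2\gamma)}W_t$ is tight. Together with \eqref{eq:lower} this gives $b_t^*\asymp t^{-3/(2\gamma)}$, which proves the first claim.

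Let $\G=\R$. Madaule's theorem \cite[Theorem 1.1]{Mad17} implies that $\sum_{v\in\cN_n}\delta_{V_n(v)-\ell_n}$ converges in law, for the vague topology, as $n\to\infty$ along the integers. Its hypotheses are that the walk is non-lattice and in the boundary case with $\sigma^2<\infty$, together with logarithmic moment conditions on $\sum_{v\in\cN_1}e^{-V}$ and $\sum_{v\in\cN_1}V_+e^{-V}$. The latter follow from \eqref{eq:Lp}.

In \eqref{eq:varphi} replace $u$ by $\chi u$, where $\chi\in C_c(\R)$, $0\le\chi\le1$ and $\chi=1$ on $[-R,R]$. The resulting expectation converges along the integers. By \eqref{eq:first} and \eqref{eq:dri}, the error tends to zero as $R\to\infty$, uniformly in $t\ge t_0$. So $\varphi_n$ converges. By the first claim the limit is a critical profile $w_\kappa$, and the convergence is locally uniform.

Finally, $W_{n+s}\overset d=\cL_s(W_n)$, and $w_\kappa$ is fixed by every $\cL_s$. Therefore
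$$
\sup_{0\le s\le1}\bigl|\E\exp(i\xi n^{3/(2\gamma)}W_{n+s})-w_\kappa(\xi)\bigr|\le\E\Bigl[2\wedge\sup_{0\le s\le1}\sum_{v\in\cN_s}|\varphi_n-w_\kappa|(\xi e^{-V_s(v)/\gamma})\Bigr]\to0,
$$
locally uniformly in $\xi$. This gives convergence along real $t$.

{\sc Proof of part (ii).} By (M), $|h(x)|\le Ce^{x/2}$. Also $q_t(x)\le C_tx_+e^{-x}$. Hence the function $H_t(m)=e^{-m}\int|h(x+m)|q_t(x)\,\dd x$ is continuous and vanishes at $+\infty$. For fixed $r$, Fatou's lemma and $J=\infty$ give $H_t(r-\ell_t)\to\infty$. So the largest root $m_t$ exists for large $t$, and $m_t+\ell_t\to\infty$.

The family $U_t=e^{-m_t/\gamma}X_0$ is therefore tame. For it, $h_t(x)=e^{-m_t}h(x+m_t)$, $\int|h_t|q_t\,\dd x=1$ and $\E e^{i\xi Z_t}=\phi(t,\xi/b_t)$. Apply Lemma \ref{lem:approx}. If $\liminf|c_t|>0$, every limit $f$ has nonzero mean value, so $\kappa\not\equiv0$ and (S) holds. If $\gamma\ne1$, the lemma gives $\liminf\Re c_t>0$. If $X_0$ is symmetric, then $h\ge0$ and $c_t=1$. If $\G=\R$, every limit $f$ is constant and equals the corresponding limit of $c_t$, which proves the last claim.

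{\sc Proof of part (iii).} As $y\to\infty$ we have $h(y)/|h(y)|\to c$, and $h(y+z)/h(y)\to1$ for each $z$. On the support of $q_t$ we have $x+m_t\ge\ell_t+m_t\to\infty$. Hence $c_t\to c$, and
$$
f_t(z)-f_t(0)=o\Bigl(\int|h_t|q_t\,\dd\lambda_t\Bigr)=o(1).
$$
So every limit $f$ in Lemma \ref{lem:approx} is identically equal to $c$.
\end{proof}

\begin{rem}\label{rem:osc}
Let $\G=\R$, $\gamma<1$ and $y_k=k!$. Let $X_0$ equal $(-1)^ke^{y_k/\gamma}$ with probability $e^{-y_k}$ for $k\ge1$, and $0$ otherwise. Then (M) holds and $J=\infty$. By \eqref{eq:mixture}, $h(x)$ is the sum of the functions $g_\pm(x-y_k)$, the sign being that of $(-1)^k$. In particular $h$ is bounded, and $m_t=O(\log t)$. At time $t=y_k^2$ the $k$th term dominates both integrals in Theorem \ref{thm:norm}(ii). Since $\int g_\pm\,\dd x=\Gamma(1-\gamma)e^{\mp i\pi\gamma/2}$, the limit law is carried by $(0,\infty)$ along even $k$ and by $(-\infty,0)$ along odd $k$. No choice of $b_t>0$ can then give convergence to a single critical profile.
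\end{rem}

\end{document}
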